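\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\gl{\mathfrak{gl}}
\def\mm{\mathfrak m}
\def\qq{\mathfrak q}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\pl{\mathsf p}
\def\T{\mathsf T}
\let\eps\varepsilon
\let\on\operatorname
\def\End{\on{End}}
\def\Spec{\on{Spec}}
\def\Br{\on{Br}}
\def\Wr{\on{Wr}}

\title[Gaudin model in Deligne's category at every rank]{No-monodromy relations for the Gaudin model in Deligne's category at every rank}
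\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Rybnikov and Uvarov proved that, for all but finitely many $t$, the relations in the Bethe algebra of the Gaudin model in Deligne's category $\mathcal D_t$ are the no-monodromy conditions on a pseudo-differential operator of order $t$. We treat all $t$, including the integers at which the category is not semisimple.

For arbitrary distinct marked points, we prove that the no-monodromy conditions are defining relations of the Bethe algebra over the ring of polynomials in the rank, without any localization. Hence, for every $t$, the characters of the Bethe algebra correspond bijectively to monodromy-free operators. For marked points in an explicit dense open set, we prove that these conditions remain defining relations after specialization to every $t\in\C$.
\end{abstract}

\maketitle

\section{Introduction}
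\subsection{}
Deligne's category $\mathcal D_t$ interpolates the categories of representations of $GL_n$ to complex rank $t$. It is generated by an object $V$ of dimension $t$ and its dual. Let $\bar V$ be a tensor product of $m$ objects, each a Schur functor of $V$ or of $V^*$, and attach to them distinct points $z_1,\dots,z_m\in\C$. Feigin, Rybnikov and Uvarov \cite{FRU} constructed the algebra of higher Gaudin Hamiltonians, or Bethe algebra, $\cB_t\subset\End_{\mathcal D_t}(\bar V)$. It is generated by the coefficients of a pseudo-differential operator
\[
\partial^t+\sum_{i\geq1}\sum_{j=1}^i\sum_{a=1}^m\frac{B^{(a)}_{ij}}{(u-z_a)^j}\,\partial^{t-i},\qquad \partial=d/du.
\]
The same construction with a variable $w$ in place of $t$ gives a $\C[w]$-algebra $\cB_{[w]}$. Let $\cA_\infty$ be the polynomial algebra in variables $y^{(a)}_{ij}$. Sending $y^{(a)}_{ij}$ to $B^{(a)}_{ij}$ defines surjections
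\[
\phi_t:\cA_\infty\to\cB_t,\qquad \phi_{[w]}:\cA_\infty[w]\to\cB_{[w]}.
\]

\subsection{}
For $\gl_n$, the relations in the Bethe algebra say that a differential operator has no monodromy \cite{MTV1}, \cite{R}. These conditions interpolate to ideals $J_{[w]}\subset\cA_\infty[w]$ and $J_t\subset\cA_\infty$. The main theorem of \cite{FRU} states that $\ker\phi_t=J_t$ for all but finitely many $t$. Its proof discards the torsion of $\cA_\infty[w]/J_{[w]}$ and inverts unspecified polynomials, so it does not locate the exceptional values.

The small integers are the most delicate values of $t$, because $\End(\bar V)$ need not be semisimple there. They are also the values needed for superalgebras, since $\mathcal D_{n-n'}$ maps to the representations of $\gl_{n|n'}$. For the super Gaudin model on polynomial modules, see \cite{CL}. The Knizhnik--Zamolodchikov equations and the Feigin--Frenkel center in complex rank are studied in \cite{EMVZ} and \cite{Ri}.

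\subsection{}
We define $J_{[w]}$ in Section \ref{s3}. Its generators are those of \cite{FRU} with some scalar factors $w-c$, $c\in\Z$, cancelled. The cancellation is necessary, see Remark \ref{norm}. Our first result has no exceptional values of $t$ or of the points.

\begin{thm}\label{A}
For all distinct $z_1,\dots,z_m$, we have $\ker\phi_{[w]}=J_{[w]}$. Consequently, for every $t\in\C$:
\begin{enumerate}
\item $\cA_\infty/J_t\cong\cB_{[w]}/(w-t)$, and the dimension of this algebra is finite and independent of $t$;
\item the ideal $\ker\phi_t/J_t$ is nilpotent, so the characters of $\cB_t$ correspond bijectively to the monodromy-free pseudo-differential operators of order $t$.
\end{enumerate}
\end{thm}

In \cite[Section 4.2]{FRU}, the surjection $\cB_{[w]}/(w-t)\to\cB_t$ is stated to be an isomorphism for every $t$. Together with Theorem \ref{A}, this would give $\ker\phi_t=J_t$ in all cases. However, a subalgebra can lose dimension under specialization, so the statement requires a proof, and we do not use it. We prove it under an explicit rank condition, formula \eqref{general}.

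\begin{thm}\label{B}
There is an explicit dense Zariski open set of configurations $(z_1,\dots,z_m)$ on which
\[
\ker\phi_t=J_t\qquad\text{for every }t\in\C .
\]
It contains all real configurations in which the points carrying Schur functors of $V$ lie to the left of those carrying Schur functors of $V^*$. For a given $t$, a restriction on the points is imposed only if $t$ is one of the finitely many integers at which the walled Brauer algebra of Section \ref{s2} is not semisimple.
\end{thm}

For these integers and the remaining configurations, we do not know whether the nilpotent ideal in Theorem \ref{A} can be nonzero. As in the main theorem of \cite{FRU}, we do not consider tensor factors that mix $V$ and $V^*$.

\subsection{}
The main point of Theorem \ref{A} is that $\cA_\infty[w]/J_{[w]}$ is flat over $\C[w]$. We exchange $u$ and $\partial$, as in the bispectral duality of \cite{W}, \cite{MTV2}, and obtain an ordinary differential operator. Its monodromy at the origin is described by upper triangular matrices $R$ with $R^2=(w-t)R$. We prove that the resulting local model is Cohen--Macaulay. For this we use Brion's descending induction on Borel orbit closures \cite{B}, and adapt it to find their equations. Related set-theoretic equations for conormal varieties are due to Singh \cite{Si}.

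The proof of Theorem \ref{B} follows the idea of \cite{MTV1} of letting the points collide. It uses the relation of the Gaudin model to Calogero--Moser spaces \cite{MTV3} and to Cherednik algebras, compare \cite{Be}.

\subsection{}
Section \ref{s2} fixes notation and recalls the finite rank results. In Section \ref{s3}, we define the no-monodromy conditions and pass to the dual differential operator. The local model is studied in Section \ref{s4}. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries on the Bethe algebra}\label{s2}
\subsection{}
Write $\{1,\dots,m\}=I_1\sqcup I_2$ and fix partitions $\kappa^{(a)}$. The $a$-th factor of $\bar V$ is the Schur functor of shape $\kappa^{(a)}$, applied to $V$ if $a\in I_1$ and to $V^*$ if $a\in I_2$. Put
\[
r=\sum_{a\in I_1}|\kappa^{(a)}|,\qquad s=\sum_{a\in I_2}|\kappa^{(a)}|,\qquad
\Gamma=\prod_a S_{|\kappa^{(a)}|}\subset S_r\times S_s.
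\]
Let $\Br=\End(V^{\otimes r}\otimes V^{*\otimes s})$ be the walled Brauer algebra over $\C[w]$. The object $\bar V$ is the image of a primitive idempotent $\eps\in\mathbb R[\Gamma]$, which we take to be self-adjoint. Put $\cE=\eps\Br\eps$.

For an integer $n\geq r+s$, the algebra $\cE/(w-n)$ is the endomorphism algebra of a tensor product of irreducible $\gl_n$-modules. Denote their highest weights by $\nu^{(a)}$, and let
\[
D_n=\on{cdet}\Bigl(\delta_{ij}\partial-\sum_a\frac{e^{(a)}_{ij}}{u-z_a}\Bigr).
\]
The element $B^{(a)}_{ij}\in\cE$ of \cite[Section 4]{FRU} specializes, for each $n\geq\max(i,r+s)$, to the coefficient of $(u-z_a)^{-j}\partial^{n-i}$ in $D_n$. These elements generate the commutative subalgebra $\cB_{[w]}\subset\cE$, and $\cB_t$ is its image in $\cE/(w-t)$.

\subsection{}
An operator $\partial^w+\sum_{i\geq1}b_i(u)\partial^{w-i}$ is \emph{regular singular at infinity} if $b_i=O(u^{-i})$ for all $i$.

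\begin{thm}[\cite{MTV1}, \cite{R}; see also {\cite[Section 5]{FRU}}]\label{finite}
Let $n\geq r+s$.
\begin{enumerate}
\item The algebra $\cB_n$ is generated by the coefficients of $D_n$. Its defining relations say that $D_n$ is regular singular at infinity and has formal solutions $(u-z_a)^{\nu^{(a)}_i+n-i}(1+O(u-z_a))$ for all $a$ and $i$.
\item On the isotypic component of highest weight $\nu$, the leading term of $D_nu^\alpha$ at infinity is $\prod_i(\alpha-\nu_i-n+i)\,u^{\alpha-n}$.
\item If the $z_a$ are real, then $\cB_n$ has simple spectrum on each multiplicity space.
\end{enumerate}
\end{thm}

\section{Pseudo-differential operators with no monodromy}\label{s3}
\subsection{}
Let $A$ be a commutative $\C[w]$-algebra and $x=u-z$. Let $D=\sum_{i\geq0}b_i\partial^{w-i}$, where $b_0=1$ and $b_i=\sum_jb_{ij}x^j\in A((x))$. An operator is \emph{regular} at $z$ if its coefficients lie in $A[[x]]$.

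Let $\kappa$ be a partition with at most $l$ parts. We say that $D$ has \emph{type $\kappa$ at $z$} if $x^lD$ is regular and there are monic polynomials $f_1,\dots,f_l\in A[\xi]$, $\deg f_i=\kappa_i+l-i$, such that all coefficients of $f_i(\partial)x^lD$ vanish at $x=0$.

This does not depend on $l$. Indeed, for $l+1$ in place of $l$, the condition with $f_{l+1}=1$ says that $x^lD$ is regular. The other conditions then correspond under the identity $f(\partial)x=xf(\partial)+f'(\partial)$.

To write the condition as a system of equations, put
\[
\rho_e(\alpha)=\sum_i b_{i,e-i}\,(\alpha+l+e)^{\underline{l+e-i}},
\]
where underlined exponents denote falling factorials. The symbol of $\partial^gx^lD$ at $x=0$ is $\sum_e\rho_e(g-l-e)\,\xi^{w+g-l-e}$. If $D$ has type $\kappa$, the first nonzero polynomial $\rho_e$ therefore has $l$ distinct integer roots. Since $\deg\rho_e\leq l+e$, we get
\begin{equation}\label{fuchs}
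b_{ij}=0\quad\text{for }j<-i,\qquad \rho_0(\alpha)=\prod_{i=1}^l(\alpha-\kappa_i+i).
\end{equation}
Normalize $f_i$ so that it contains no monomial $\xi^{\deg f_j}$ with $j>i$. Its other coefficients are then determined recursively. One polynomial equation in the coefficients of $D$ remains for each pair $i\leq l$, $j>i$: the coefficient of $\xi^{w+\kappa_j-j}$ in the symbol of $f_i(\partial)x^lD$ must vanish.

Put $D^*=\sum_i(-1)^i\partial^{w-i}b_i$. We call the operator
\[
D=\partial^w+\sum_{i\geq1}\sum_{j=1}^i\sum_{a=1}^m\frac{y^{(a)}_{ij}}{(u-z_a)^j}\,\partial^{w-i}
\]
\emph{monodromy-free} if it is regular singular at infinity, $D$ has type $\kappa^{(a)}$ at $z_a$ for $a\in I_1$, and $D^*$ has type $\kappa^{(a)}$ at $z_a$ for $a\in I_2$. Let $J_{[w]}$ be the ideal generated by these equations, let $J_t$ be its specialization, and put $\cF=\cA_\infty[w]/J_{[w]}$.

\begin{rem}\label{norm}
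By Cramer's rule, the equations indexed by the pairs $(i,j)$ are the determinants of \cite[Section 6]{FRU}, up to scalar factors in the columns. For $a\in I_1$ these factors are nonzero constants. For $a\in I_2$ they are products of terms $w-c$, $c\in\Z$, and they have to be cancelled. For example, if $\bar V=V^*\otimes V^*$, all the uncancelled determinants vanish identically at $w=1$. The other equations then hold for the whole family
\[
D^*=\partial-\frac1{u-z_1}-\frac1{u-z_2}+\frac{c}{(u-z_1)(u-z_2)}\,\partial^{-1},\qquad c\in\C,
\]
although $\dim\cB_1=2$. This comparison is not used in the proofs.
\end{rem}

\subsection{}
Adding a point with the empty partition changes neither $\cF$ nor $\cB_{[w]}$, so we assume that $I_1$ and $I_2$ are nonempty. Choose an admissible $l=l_a$ for each $a$, and put
\[
T_+=\prod_{a\in I_1}(u-z_a)^{l_a},\quad T_-=\prod_{a\in I_2}(u-z_a)^{l_a},\quad
p=\deg T_+,\quad q=\deg T_-,\quad k=p+q.
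\]
The numbers $p$ and $q$ can be made arbitrarily large.

Let $f_{a,i}$ run over normalized monic polynomials of degrees $\kappa^{(a)}_i+l_a-i$. The spaces
\[
U_+=\langle e^{z_a\xi}f_{a,i}\mid a\in I_1\rangle,\qquad
U_-=\langle e^{-z_a\xi}f_{a,i}\mid a\in I_2\rangle
\]
form affine spaces $\Omega_+$ and $\Omega_-$ of dimensions $r$ and $s$. Up to exponential and nonzero constant factors, the Wronskians $\Wr U_+$ and $\Wr U_-$ are monic polynomials of degrees $r$ and $s$.

Let $L_+$ be the monic differential operator in $\xi$ of order $p$ that kills $U_+$. Let $L_-$ be the monic operator of order $q$ whose formal adjoint kills $\xi^wU_-$. As $\xi\to\infty$, we have $L_\pm\to T_\pm(\partial_\xi)$.

\begin{prop}\label{dual}
The scheme $\Spec\cF$ is the closed subscheme of $\mathbb A^1\times\Omega_+\times\Omega_-$ on which $L=L_-L_+$ has the form
\begin{equation}\label{L}
L=\sum_{i=0}^k\xi^{-i}c_i(\partial_\xi),\qquad \deg c_i\leq k-i.
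\end{equation}
The correspondence is $T_+DT_-=\sum_ic_i(u)\partial^{w-i}$.
\end{prop}
\begin{proof}
The operators $x^{l_a}D$, $a\in I_1$, and $x^{l_a}D^*$, $a\in I_2$, are regular at $z_a$ exactly when $T_+DT_-$ has polynomial coefficients $c_i$. The condition at infinity says that $\deg c_i\leq k-i$. Define $L$ by \eqref{L}.

The symbol of $f(\partial)T_+DT_-$ at $u=z_a$ is $\xi^we^{-z_a\xi}L(e^{z_a\xi}f)$. Multiplying $x^{l_a}D$ on either side by a function invertible at $z_a$ does not affect the existence of the polynomials $f_i$. Hence the conditions for $a\in I_1$ say that $LU_+=0$ for some, necessarily unique, $U_+\in\Omega_+$. Taking adjoints and replacing $\xi$ by $-\xi$, we see that the conditions for $a\in I_2$ say that $L^*\xi^wU_-=0$ for a unique $U_-\in\Omega_-$. Conversely, every operator \eqref{L} with $c_0=T_+T_-$ and with these two properties comes from a monodromy-free $D$, by \eqref{fuchs}.

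If $LU_+=0$, then $L=L'L_+$ with coefficients in $A((\xi^{-1}))$. For $a\in I_2$, the operator $L_+^*$ is injective on $\xi^we^{-z_a\xi}A((\xi^{-1}))$, because $T_+(z_a)\neq0$. So $L^*$ kills $\xi^wU_-$ if and only if $L'=L_-$.
\end{proof}

\begin{lem}\label{fin}
The algebra $\cF$ is a finite $\C[w]$-module.
\end{lem}
\begin{proof}
Give degree $j$ to the coefficient of $\xi^{\deg f_{a,i}-j}$ in $f_{a,i}$, and degree $0$ to $w$. Factor $L_\pm$ by means of the successive Wronskians of a basis. Each factor has the form $\partial_\xi-z_a-\sum_{i\geq1}\psi_i\xi^{-i}$ with $\deg\psi_i\leq i-1$. So, modulo terms of degree less than $i-1$, the coefficient of $\xi^{-i}$ in $L_-L_+$ is
\[
\sum_a\sigma_{a,i}\,\frac{(T_+T_-)(\partial_\xi)}{\partial_\xi-z_a}
\]
with $\sigma_{a,i}$ homogeneous of degree $i-1$. Order the basis so that the functions attached to $z_a$ come first. This shows that, for $i\geq2$, $\sigma_{a,i}$ is up to sign the $(i-1)$-st power sum of the roots of $\Wr(f_{a,1},\dots,f_{a,l_a})$.

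By Proposition \ref{dual}, $\sigma_{a,i}=0$ in $\on{gr}\cF$ for $i>k$. Thus at any point of $\Spec\on{gr}\cF$ these Wronskians are monomials. Then the orders of vanishing at $0$ in $\langle f_{a,1},\dots,f_{a,l_a}\rangle$ have the same sum as the degrees, so all $f_{a,i}$ are monomials. Hence the generators of $\on{gr}\cF$ over $\C[w]$ are nilpotent.
\end{proof}

\begin{lem}\label{large}
We have $J_{[w]}\subset\ker\phi_{[w]}$, and $\cF/(w-n)\cong\cB_n$ for all large integers $n$.
\end{lem}
\begin{proof}
Let $D$ be a differential operator of order $n$ with $b_{ij}=0$ for $j<-i$, and take $l=n$. Then $x^nD$ is a triangular endomorphism of $A[[x]]$, and the $f_i$ are functionals vanishing on its image. Their existence is equivalent to the existence of solutions $x^{\kappa_i+n-i}(1+O(x))$. Indeed, either condition makes the diagonal entries zero at these $n$ exponents and invertible elsewhere, and then says that the remaining $n\times n$ Schur complement vanishes. Moreover, $D$ has such solutions with exponents $e_i$ if and only if $D^*$ has them with exponents $n-1-e_i$, as one sees from ratios of Wronskians.

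So for differential operators our conditions are those of Theorem \ref{finite}(1). An element of $J_{[w]}$ involves finitely many variables, so its image in $\cE$ vanishes at all large $n$, and hence is zero. If $w=n\geq k$, then every monodromy-free $D$ is a differential operator by Proposition \ref{dual}. This gives the second statement.
\end{proof}

\section{The local model}\label{s4}
\subsection{}
Let $G=GL_k$, and let $B\subset G$ be the subgroup of upper triangular matrices. Put
\[
\cX=\{(h,W,R)\in\C\times\on{Gr}(p,k)\times\gl_k\mid RW=0,\ (R-h)\C^k\subset W\}.
\]
This is a $G$-equivariant vector bundle over the Grassmannian, and $\C^\times$ scales its fibers. Let $\cZ\subset\cX$ be the subscheme given by $R_{ij}=0$, $i>j$. We will prove that $\cZ$ is Cohen--Macaulay.

For a subset $I\subset\{1,\dots,k\}$, write $I_{\leq i}=I\cap[1,i]$, and write $I^c$ for the complement. For subsets of equal size, $I\leq I'$ means that $|I_{\leq i}|\geq|I'_{\leq i}|$ for all $i$. Let $\pl_I$ be the Pl\"ucker coordinates of $W$. Let $[I|I']$ be the minor of $R$ with rows $I$ and columns $I'$. In $[IK|I'K]$ the indices from $K$ are placed last, so this minor is zero if $K$ meets $I\cup I'$.

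For a $p$-element subset $v$, consider the point with $h=1$, diagonal $R$, and $W=\langle e_i\mid i\in v\rangle$. Let $\cZ_v\subset\cZ$ be the closure of its $B\times\C^\times$-orbit. The part of $\cZ_v$ with $h=1$ consists of the projectors onto $W'$ along $W$, where $W$ and $W'$ run independently over the Schubert cells labelled by $v$ and $v^c$. So $\dim\cZ_v=pq+1$.

\subsection{}
We begin with a combinatorial lemma. Put $\chi_i=x_1+\dots+x_i$. Let $\cP\subset\{0,1\}^N$ be given by finitely many integral inequalities $\chi_i\geq c^-$ and $\chi_j\leq c^+$, including $0\leq\chi_0\leq0$. The leading forms of the multilinear polynomials vanishing on $\cP$ span an ideal $\cI(\cP)$ of codimension $|\cP|$ in $\Lambda=\C[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)$.

A \emph{cube} in $\cP$ is a subset $\{x^0+\sum_{c\in C}d_c\mid C\subset\{1,\dots,n\}\}$, where the vectors $d_c$ have the form $e_i$ or $e_i-e_j$ and have disjoint supports. It defines the functional $f\mapsto(\partial_{d_1}\cdots\partial_{d_n}f)(0)$ on multilinear polynomials, which we identify with the product $d_1\cdots d_n$. On polynomials of degree at most $n$ this is the alternating sum over the cube, so it vanishes on $\cI(\cP)$.

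\begin{lem}\label{paths}
For each pair of inequalities $\chi_i\geq c^-$, $\chi_j\leq c^+$, put $n=c^+-c^-+\max(0,i-j)$. Take the $(n+1)$-st power of the ideal generated by the $\chi_e$ with $e$ between $i$ and $j$ inclusive; if $n<0$, take the unit ideal. Then $\cI(\cP)$ is the sum of these ideals. Its annihilator in $\Lambda^*$ is spanned by the functionals of cubes.
\end{lem}
\begin{proof}
Let $\cI$ be the sum. If $i\leq j$, the functions $\chi_i-c^-,x_{i+1},\dots,x_j$ take nonnegative integer values on $\cP$, with sum at most $n$. If $i>j$, the same holds for $c^+-\chi_j,1-x_{j+1},\dots,1-x_i$. So every product of binomial coefficients of these functions of total degree $n+1$ vanishes on $\cP$. Hence $\cI\subset\cI(\cP)$.

It remains to show that $\dim\Lambda/\cI\leq|\cP|$, and that $\cP$ contains $|\cP|$ cubes with independent functionals. We use induction on $N$. Both statements are clear if $N=0$ or if some $n$ is negative. Otherwise define $\cP',\cP''\subset\{0,1\}^{N-1}$ by replacing the inequalities $\chi_N\geq c^-$, $\chi_N\leq c^+$ with
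\[
\cP':\quad\chi_{N-1}\geq c^--1,\ \ \chi_{N-1}\leq c^+;\qquad\quad
\cP'':\quad\chi_{N-1}\geq c^-,\ \ \chi_{N-1}\leq c^+-1.
\]
Then $\cP'$ is the projection of $\cP$, and $\cP''$ is the set of points with two preimages. So $|\cP|=|\cP'|+|\cP''|$.

Let $\Lambda_0\subset\Lambda/\cI$ be the subalgebra generated by $x_1,\dots,x_{N-1}$. The quotient of $\Lambda/\cI$ by $\Lambda_0$ is generated by $x_N$ as a $\Lambda_0$-module. We claim that the relations of $\cP'$ hold in $\Lambda_0$, and that those of $\cP''$ kill this quotient. For pairs with no inequality at $N$ there is nothing to check. If exactly one inequality is at $N$, then $n$ stays the same for $\cP'$ and drops by one for $\cP''$. In this case the claim is immediate, as $x_N=\chi_N-\chi_{N-1}$. If both are at $N$, then $n$ changes to $n+1$ and $n-1$, and the claim follows from
\[
\chi_{N-1}^{n+2}\in(\chi_N^{n+1}),\qquad (n+1)\,x_N\chi_{N-1}^n=\chi_N^{n+1}-\chi_{N-1}^{n+1}.
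\]
This proves the bound on the dimension.

A cube in $\cP''$ gives a cube in $\cP$ with the additional direction $e_N$. A cube in $\cP'$ lifts to a cube in $\cP$. Indeed, let $[c^-,c^+]$ be the allowed range of $\chi_N$. If $\chi_{N-1}$ misses one of the values $c^--1$, $c^+$ on the cube, we can take $x_N$ constant. Otherwise the cube has a direction $e_i$, and we take $x_N=1-x_i$. The functionals of the first kind are divisible by $e_N$, and those of the second kind reduce modulo $e_N$ to the original ones. This gives $|\cP''|+|\cP'|$ independent functionals.
\end{proof}

\subsection{}
Let $\mathcal G$ be the span of all minors of a generic $k\times k$ matrix, including the empty minor. Thus $\mathcal G^*=\bigoplus_j\bigwedge^j\C^k\otimes\bigwedge^j\C^{k*}$. Let $P_1,\dots,P_{k-1}$ be the minimal parabolic subgroups containing $B$, and let $\mathcal Y$ be the set of all varieties $P_{i_1}\cdots P_{i_n}\cZ_v\subset\cX$.

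For $Y\in\mathcal Y$, let $\mm_Y\subset\mathcal G[h]$ be the space of elements vanishing on $Y$. It is graded, and $\bar\mm_Y=\mm_Y/h\mm_Y$ embeds in $\mathcal G$.

The weight spaces of $\mathcal G$ are labelled by pairs $I,I'$ of disjoint subsets of equal size. Put $\Sigma=(I\cup I')^c$. We identify the weight space with the space of multilinear polynomials in $x_e$, $e\in\Sigma$, by $[IK|I'K]\leftrightarrow x^K$. Let
\[
\cP_{I,I'}=\{M\subset\Sigma\mid |I|+|M|=q,\ \ I\cup M\leq v^c\leq I'\cup M\}.
\]
In terms of $\chi_i=|M_{\leq i}|$, this set is given by the inequalities
\begin{equation}\label{bounds}
|v^c_{\leq i}|-|I_{\leq i}|\leq\chi_i\leq|v^c_{\leq i}|-|I'_{\leq i}|,\qquad 0\leq i\leq k.
\end{equation}

\begin{lem}\label{weight}
The weight space of $\bar\mm_{\cZ_v}$ labelled by $I,I'$ is $\cI(\cP_{I,I'})$.
\end{lem}
\begin{proof}
For a diagonal matrix $y$ and any $I,I'$ of equal size, the Schur complement formula gives
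\begin{equation}\label{schur}
\sum_Ky^K[IK|I'K]=\det(1+Ry)\,\det\bigl((1+Ry)^{-1}R\bigr)_{I,I'}.
\end{equation}
If $R$ is a projector of rank $q$ and $y$ is a scalar, the right hand side is $(1+y)^{q-|I|}[I|I']$. Apply this to $IK,I'K$ and compare the top coefficients. We find that $[IK|I'K]$ is the sum of the $q\times q$ minors $[IM|I'M]$ over $M\supset K$. So at $h=1$ a polynomial $f$ corresponds to the function $\sum_Mf(M)[IM|I'M]$.

Up to sign and a common factor, $[IM|I'M]$ equals $\pl_{I\cup M}(W')\,\pl_{(I'\cup M)^c}(W)$. On the product of the two Schubert cells, these functions are zero for $M\notin\cP_{I,I'}$ and linearly independent for $M\in\cP_{I,I'}$. Hence $f$ gives an element of $\mm_{\cZ_v}$ exactly when it vanishes on $\cP_{I,I'}$. Reduction modulo $h$ takes the leading form.
\end{proof}

For a $B$-module or a $B$-equivariant sheaf on $\cX$, a tilde will denote the induced $P_i$-equivariant sheaf on $P_i/B=\PP^1$ or on $P_i\times^B\cX=\PP^1\times\cX$.

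\begin{lem}\label{acyclic}
For all $Y\in\mathcal Y$ and all $i$, we have $H^1(\PP^1,\tilde\mm_Y)=0$. The same holds for the space of linear combinations of the $\pl_I$ that vanish on $Y$.
\end{lem}
\begin{proof}
Let $N$ be a sum of Demazure submodules of an irreducible $G$-module. By \cite[Section 3]{K}, $N$ is spanned by a subset of the global crystal basis which meets every $i$-string in the empty set, its highest element, or the whole string. Hence the bundle induced by the annihilator $N^\perp$ is filtered by copies of $\cO$ and $\cO(-1)$, and has no $H^1$. Its $H^0$ is the annihilator of the $P_i$-module generated by $N$, which is again a sum of Demazure modules. Every $B$-submodule of $\bigwedge^p\C^k$ is such a sum, which proves the second statement.

We claim that $\bar\mm_Y^\perp\subset\mathcal G^*$ is generated over $B$ by vectors $e_I\otimes e_{I'}^*$ with $I\cap I'=\emptyset$. These are the extremal vectors of the top components of $\mathcal G^*$. Suppose that the claim holds for $Y$. Each graded component of $\mm_Y$ has a finite filtration whose quotients are graded components of $\bar\mm_Y$. So $H^1(\tilde\mm_Y)=0$. Since $H^0(\tilde\mm_Y)=\mm_{P_iY}$, this vanishing also shows that $\bar\mm_{P_iY}$ is the $H^0$ of the bundle induced by $\bar\mm_Y$. So the claim holds for $P_iY$.

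It remains to prove the claim for $Y=\cZ_v$. By Lemmas \ref{paths} and \ref{weight}, $\bar\mm_Y^\perp$ is spanned by functionals of cubes in the sets $\cP_{I,I'}$. Since $|M|$ is fixed, such a cube is obtained by adding to a set $M_0$ one element from each of several disjoint pairs $i_c<j_c$. Let $E_{ij}=e_i\otimes e_j^*$. Up to sign, the functional is
\[
(e_I\otimes e^*_{I'})\wedge\bigwedge_c(E_{i_ci_c}-E_{j_cj_c})
=\Bigl(\prod_c\on{ad}E_{i_cj_c}\Bigr)\Bigl((e_I\otimes e^*_{I'})\wedge\bigwedge_cE_{j_ci_c}\Bigr).
\]
The last vector is extremal, with index sets $I\cup\{j_c\}$ and $I'\cup\{i_c\}$. The corresponding set $\cP$ contains $M_0$, so this vector lies in $\bar\mm_Y^\perp$ by Lemma \ref{weight}.
\end{proof}

\subsection{}
The arguments for normality and the Cohen--Macaulay property in the next proof are those of \cite{B}.

\begin{prop}\label{orbits}
Every $Y\in\mathcal Y$ is normal and Cohen--Macaulay. Its ideal sheaf $\cI_Y$ is generated by $\mm_Y$ and the Pl\"ucker coordinates vanishing on $Y$.
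\end{prop}
\begin{proof}
Let $\cI'_Y$ be the ideal sheaf generated by these elements, and let $\cO_Y^{\rm nor}$ be the normalization of $\cO_Y$. We show, by descending induction on $\dim Y$, that the following sheaves are zero:
\begin{equation}\label{defects}
\cO_Y^{\rm nor}/\cO_Y,\qquad
\mathcal Ext^j(\cO_Y,\omega_\cX)\ \ (j>\on{codim}Y),\qquad \cI_Y/\cI'_Y.
\end{equation}
Let $\cC$ be one of them. We claim that its support is stable under every $P_i$. This is clear if $P_iY=Y$. Otherwise put $Y'=P_iY$ and $\tilde Y=P_i\times^BY$, and let $\pi:\PP^1\times\cX\to\cX$ be the projection. A component of the support that is not $P_i$-stable would induce a component of the support of $\tilde\cC$ on which $\pi$ is generically finite. So it suffices to show that $\pi_*\tilde\cC=0$, possibly after a twist by a line bundle.

The map $\tilde Y\to Y'$ is birational. Indeed, $B$ has finitely many orbits on $G/(GL_p\times GL_q)$, so $Y$ has a dense $B\times\C^\times$-orbit. The degree of the map is the index of the centralizer in $B$ of a generic $R$ inside its centralizer in $P_i$. The latter is the group of units of an algebra, so it is connected.

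As $Y'$ is normal, we get $\pi_*\cO_{\tilde Y}=\pi_*\cO^{\rm nor}_{\tilde Y}=\cO_{Y'}$. The functor $R^1\pi_*$ is right exact, so $R^1\pi_*\cO_{\tilde Y}=0$. This settles the first sheaf in \eqref{defects}.

By duality, $R\pi_*R\mathcal Hom(\cO_{\tilde Y},\omega_{\PP^1\times\cX})=R\mathcal Hom(\cO_{Y'},\omega_\cX)[-1]$. This complex is concentrated in degree $\on{codim}Y$, since $Y'$ is Cohen--Macaulay. The spectral sequence computing the left hand side has only two columns, so it degenerates. This settles the second sheaf.

For the third sheaf, we have $\pi_*\tilde\cI_Y=\cI_{Y'}=\cI'_{Y'}\subset\pi_*\tilde\cI'_Y$ by induction. Also $R^1\pi_*\tilde\cI'_Y=0$ by Lemma \ref{acyclic} and right exactness. The claim is proved.

Thus the support of $\cC$ is closed and $G\times\C^\times$-stable. If it is nonempty, it contains the zero section of $\cX$. So it suffices to prove the proposition on the open set $\cX^\circ$ where $\pl_{\{q+1,\dots,k\}}\neq0$. There, a unique block upper unitriangular matrix conjugates $R$ to $\left(\begin{smallmatrix}h&0\\ S&0\end{smallmatrix}\right)$, where $S$ is the lower left $p\times q$ block of $R$. Hence $\cX^\circ\cong\mathbb A^{pq+1}\times\on{Mat}_{p\times q}$. If $Y$ misses $\cX^\circ$, then $\cI_Y'$ is the unit ideal there. Otherwise $Y\cap\cX^\circ$ is the product of $\mathbb A^{pq+1}$ and a matrix Schubert variety. Such varieties are normal and Cohen--Macaulay, and their ideals are generated by minors \cite{F}.
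\end{proof}

\begin{thm}\label{model}
The scheme $\cZ$ is Cohen--Macaulay of pure dimension $pq+1$.
\end{thm}
\begin{proof}
Refine $\leq$ to a total order $\prec$ on $p$-element subsets. Let $\mathcal J_v$ be the ideal sheaf generated by the $R_{ij}$, $i>j$, and the $\pl_{v'}$, $v'\succ v$. Put $\mathfrak a=(\mathcal J_v:\pl_v)$. We will show that $\mathfrak a=\cI_{\cZ_v}$. Then $\cO_\cZ$ is filtered by line bundles on the varieties $\cZ_v$, and the theorem follows from Proposition \ref{orbits}.

Clearly $\mathfrak a\subset\cI_{\cZ_v}$. Since $h$ is not a zero divisor on $\cZ_v$, the graded Nakayama lemma reduces the opposite inclusion to $\cI_{\cZ_v}\subset\mathfrak a+(h)$. The straightening law for Pl\"ucker coordinates gives $\pl_{v'}\in\mathfrak a$ for $v'\not\leq v$. By Proposition \ref{orbits}, it remains to show that $\bar\mm_{\cZ_v}$ vanishes modulo $\mathfrak a+(h)$. We work modulo $h$, so that $R\C^k\subset W$ and $R^2=0$.

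Fix $0\leq i\leq j\leq k$. Put $a=|v\cap(i,j]|$, $b=j-i-a$ and $c=\min(a,b)$. We first show that
\begin{equation}\label{rank}
[I|I']\in\mathfrak a+(h)\qquad\text{if } I,I'\subset(i,j],\quad |I|=|I'|>c.
\end{equation}
Suppose that $|I|=a+1$. Antisymmetrize the product $\pl_v[I|I']$ in the $p+1$ indices from $I$ and $v\setminus(i,j]$. The result is zero, since the columns of $R$ lie in the $p$-dimensional space $W$. A term whose minor has acquired a row index greater than $j$ lies in $\mathcal J_v$ by triangularity. In any other term except the original one, some elements of $v_{\leq i}$ are replaced by larger indices. Its Pl\"ucker factor is then zero or $\pm\pl_{v'}$ with $v'>v$. So $\pl_v[I|I']\in\mathcal J_v+(h)$.

To obtain \eqref{rank} itself, apply this argument before reducing modulo $h$, to the matrix $R-h$, whose columns lie in $W$. It shows that the minor of $R-h$ lies in $\mathfrak a$. If $|I|=b+1$, use instead that the rows of $R$ lie in the $q$-dimensional space $W^\perp$, and antisymmetrize in the indices from $I'$ and $v^c\setminus(i,j]$. In the terms that survive triangularity, elements of $v^c$ greater than $j$ are replaced by smaller indices, which again increases $v$. So $[I|I']\in\mathfrak a$. This proves \eqref{rank}. In particular, $R$ is strictly upper triangular modulo $\mathfrak a+(h)$.

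Now let $y_1=\dots=y_i=y_0$, let $y_{i+1},\dots,y_j$ be independent variables, and let $y_e=0$ for $e>j$. For any $I,I'$ of equal size, not necessarily disjoint, we claim that modulo $\mathfrak a+(h)$
\begin{equation}\label{degree}
\deg_y\sum_Ky^K[IK|I'K]\leq c+|I_{\leq i}|-|I'_{\leq j}|.
\end{equation}
Use \eqref{schur} to sum over the indices in $[1,i]$. The sum becomes $\sum_{K\subset(i,j]}y^K[IK|I'K]$, with the minors taken in the matrix $R-y_0R\Pi R$, where $\Pi$ is the projector onto the first $i$ coordinates. Only the first $i$ rows of $R\Pi R=-R(1-\Pi)R$ can be nonzero, and they are combinations of rows of $R$ with index greater than $i$. So in a term of degree $n$ in $y_0$, all but $|I_{\leq i}|-n$ rows are such combinations. Expand this term along its $|I'_{\leq j}|+|K|$ columns with index at most $j$. By \eqref{rank} and triangularity, it vanishes unless $|I'_{\leq j}|+|K|\leq|I_{\leq i}|-n+c$. This proves \eqref{degree}.

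Finally, let $I,I'$ be disjoint. In Lemma \ref{paths}, the two pairs of inequalities \eqref{bounds} at the positions $i\leq j$ give
\[
n=b+|I_{\leq i}|-|I'_{\leq j}|\qquad\text{and}\qquad n=a+|I_{\leq i}|-|I'_{\leq j}|.
\]
For $K_0\subset\Sigma$, the sum in \eqref{degree} for $IK_0,I'K_0$ corresponds to $x^{K_0}\exp(\sum_ey_ex_e)\in\Lambda$. Adding $K_0$ does not increase the bound. Hence the ideals listed in Lemma \ref{paths} vanish modulo $\mathfrak a+(h)$. By Lemma \ref{weight}, so does $\bar\mm_{\cZ_v}$.
\end{proof}

\begin{cor}\label{parabolic}
Let $Q\supset B$ be a parabolic subgroup with diagonal blocks of size at most $2$, and let $\qq$ be its Lie algebra. The subscheme $\cZ^Q=\{R\in\qq\}\subset\cX$ is Cohen--Macaulay at every point where all $2\times2$ diagonal blocks of $R$ are non-scalar.
\end{cor}
\begin{proof}
Over this open set, $Q\times^B\cZ\to\cZ^Q$ is the scheme of choices of an eigenline in each such block. It is finite, flat and surjective, and its source is Cohen--Macaulay.
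\end{proof}

\section{The relations over $\C[w]$}\label{s5}
\subsection{}
Fix a closed point $(t,U_+^0,U_-^0)$ of $\Spec\cF$, and put $h=w-t$. We may assume that $p,q\geq|t|+r+s$. In this section, $A$ is an Artinian local $\C[[h]]$-algebra with residue field $\C$.

Put $\theta=x\partial_x$. An operator $L=x^{-k}(\theta^k+\sum_{j<k}g_j\theta^j)$ with $g_j\in A[[x]]$ is called \emph{regular singular}. Let $\mathbb V$ be its kernel in $A((x))[\log x]$, with the endomorphism $R=-\partial/\partial\log x$. Let $e_1\geq e_2\geq\cdots$ be the integer exponents of the reduction of $L$, with multiplicities.

For $e\in\Z$, the indicial polynomial of $L$ acts surjectively on $x^eA[\log x]$, and its kernel is free of rank equal to the multiplicity of $e$. So $\mathbb V$ has a basis $f_i\in x^{e_i}A[[x]][\log x]$ whose leading terms form bases of these kernels. We call such a basis \emph{adapted}. If all $k$ exponents are integers, the adapted bases form a torsor over $Q(A)$, where the blocks of the parabolic subgroup $Q$ are given by the multiplicities. The matrix of $R$ lies in $\qq\otimes A$.

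\begin{lem}\label{frob}
Suppose that all exponents are integers. Let $A'\to A$ be a surjection, and let $R'\in\qq\otimes A'$ lift the matrix of $R$ in an adapted basis. Then $L$ and the basis lift to $A'$ in such a way that the matrix becomes $R'$.
\end{lem}
\begin{proof}
Write the basis as a row $f=g(x)\exp(-R\log x)$ with $g_i\in x^{e_i}A[[x]]$. Lift $g$ to a row $g'$ of the same form, and put $f'=g'\exp(-R'\log x)$. Consider the matrix $(x^{-e_i}\theta^jf'_i)$, $0\leq j<k$, at $\log x=0$. It is invertible over $A'[[x]]$, because its reduction at $x=0$ is the Wronskian of a basis of solutions of an equation with constant coefficients. So there is a unique regular singular $L'$ such that $L'f'$ vanishes at $\log x=0$. Since $L'f'$ again has the form $g''\exp(-R'\log x)$, it is zero.
\end{proof}

\subsection{}
For $\eta\in\C$, put $x=\xi-\eta$. Consider all deformations of $U^0_\pm$ to free submodules $U_\pm\subset A[[x]]$. They define operators $L_\pm$ and $L=L_-L_+$ over $A((x))$. Let $\T_\eta$ be the tangent space to these deformations at fixed $h=0$. Let $\cF_\eta$ be the functor of those deformations for which $L$ is regular, if $\eta\neq0$, or regular singular, if $\eta=0$.

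By Proposition \ref{dual}, an $A$-point of $\Omega_+\times\Omega_-$ near $(U^0_+,U^0_-)$ lies in $\Spec\cF$ if and only if it lies in every $\cF_\eta$. Let $n^\pm_\eta$ be the order of $\Wr U^0_\pm$ at $\eta$. Only $\eta=0$ and the zeros of these Wronskians need to be considered, and
\begin{equation}\label{total}
\sum_\eta(n^+_\eta+n^-_\eta)=r+s.
\end{equation}

Let $E_\pm$ be the set of orders of vanishing at $\eta$ in $U^0_\pm$. Then $n_\eta^\pm$ is the number of pairs $0\leq e'<e$ with $e\in E_\pm$, $e'\notin E_\pm$. Call a deformation \emph{equisingular} if $U_\pm$ have bases $x^e(1+O(x))$, $e\in E_\pm$. In this case $L_\pm$ and $L$ are regular singular. The equisingular tangent vectors form a subspace $\T^{\rm eq}_\eta\subset\T_\eta$ of codimension $n^+_\eta+n^-_\eta$.

\begin{lem}\label{nonzero}
If $\eta\neq0$, then $\cF_\eta$ is formally smooth over $\C[[h]]$. Its relative tangent space $\T'_\eta$ has codimension at most $n^+_\eta+n^-_\eta$ in $\T_\eta$.
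\end{lem}
\begin{proof}
A point of $\cF_\eta$ is the same as a regular operator $L$ with a direct summand $U_+\subset\ker L$. Indeed, these determine $L_-$, and $\ker L_-^*\subset\ker L^*$ consists of power series. This proves the smoothness.

For a vector in $\T^{\rm eq}_\eta$, the operator $L$ is regular singular with exponents $0,\dots,k-1$. We have $RU_+=0$ and $R\mathbb V\subset U_+$, since the kernels of $L_\pm$ contain no logarithms. The reduction of $R$ is zero. Its first order term is a map $\mathbb V^0/U^0_+\to U^0_+$ compatible with orders of vanishing, and such maps form a space of dimension $n^+_\eta$. If this term is zero, then $L$ has $k$ power series solutions with invertible Wronskian, so it is regular. Hence $\T'_\eta\cap\T^{\rm eq}_\eta$ has codimension at most $2n^+_\eta+n^-_\eta$ in $\T_\eta$. Moving $U_+$ inside $\mathbb V^0$ with $L$ fixed gives $n^+_\eta$ vectors of $\T'_\eta$ that are independent modulo $\T^{\rm eq}_\eta$.
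\end{proof}

Now let $\eta=0$. The exponents of the reduction of $L$ are the elements of $E_+$ and of $k-1-t-E_-$. Those of $\xi^{-w}L^*\xi^w$ are the elements of $E_-$ and of $k-1-t-E_+$.

Suppose that $t\in\Z$. By our choice of $p$ and $q$, all these exponents are nonnegative integers. They have multiplicity at most $2$. Let $Q$ be the corresponding parabolic subgroup, and fix an adapted basis at the closed point. Let $\cF^\square_0$ be the functor of points of $\cF_0$ with a lift of this basis. Prescribing the coefficients of $x^e\log^jx$, for $j$ less than the multiplicity of $e$, singles out one lift. So $\cF_0^\square=\cF_0\times\widehat Q$, where $\widehat Q$ is the formal group of $Q$.

The kernel of $L_-$ lies in $e^{-h\log x}A((x))$, so $R-h$ kills $L_+\mathbb V$. Hence $(h,U_+,R)$ is a point of $\cZ^Q$. At a double exponent, the leading terms of solutions span $\langle x^e,x^e\log x\rangle$ at the closed point, so the block of $R$ is non-scalar. By Corollary \ref{parabolic}, the completed local ring $\cS$ of $\cZ^Q$ at this point is Cohen--Macaulay. We have obtained a morphism $\cF_0^\square\to\on{Spf}\cS$.

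If $t\notin\Z$, put $Q=1$, $\cF^\square_0=\cF_0$ and $\cS=\C[[h]]$.

\begin{lem}\label{zero}
The functor $\cF_0^\square$ is formally smooth over $\cS$. Its relative tangent space $\T'_0$ has codimension at most $n_0^++n_0^-+\dim\cS-1$ in $\T_0\oplus\qq$.
\end{lem}
\begin{proof}
If $t\notin\Z$, then $\mathbb V$ has rank $p$, so $U_+=\mathbb V$ has an adapted basis. The same argument applies to $U_-$ and $\xi^{-w}L^*\xi^w$. So $\cF_0$ is the functor of equisingular deformations, and the lemma follows.

Let $t\in\Z$, and suppose that $(h,U_+,R)$ is lifted to a point $(h',W',R')\in\cZ^Q(A')$. Lift $L$ and the basis by Lemma \ref{frob}. Since $R'W'=0$ and the exponents are nonnegative, $U'_+=W'$ lies in $A'[[x]]$. Write $L'=L'_-L'_+$. The kernel of $L'_-$ is $L'_+\mathbb V'$, which lies in $e^{-h'\log x}A'((x))$. Taking ratios of Wronskians, we find that the kernel of its adjoint is $\xi^wU'_-$ with $U'_-\subset A'((x))$. The operator $\xi^{-w}L'^*\xi^w$ kills $U'_-$ and has nonnegative exponents, so $U'_-\subset A'[[x]]$. This proves the smoothness.

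An equisingular basis of $U_+$ extends to an adapted basis of $\mathbb V$. So $\T^{\rm eq}_0\oplus\qq$ maps to the tangent space of the subscheme of $\cZ^Q$ where $h=0$ and $W$ stays in its $Q$-orbit. Without the condition $h=0$, this subscheme is a vector bundle over the orbit, of dimension at most $\dim\cS$. The orbit contains a coordinate subspace, so $h$ is a nonzero linear function on the fibers. Thus the image of $\T^{\rm eq}_0\oplus\qq$ has dimension at most $\dim\cS-1$, and the kernel lies in $\T_0'$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $\widehat\cF$ be the completed local ring of $\cF$ at the chosen point. Let $\mathcal R$ be the ring of functions on $\on{Spf}\widehat\cF\times\widehat Q$. It is an $\cS$-algebra, and $\dim\mathcal R\leq1+\dim Q$ by Lemma \ref{fin}. Consider the natural linear map
\[
\alpha:\ T\Omega_+\oplus T\Omega_-\oplus\qq\longrightarrow(\T_0\oplus\qq)/\T'_0\ \oplus\ \bigoplus_{\eta\neq0}\T_\eta/\T'_\eta .
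\]
Its kernel is the tangent space of $\mathcal R$ relative to $\cS$.

Let $A'\to A$ be a surjection of $\cS$-algebras whose kernel $\mathfrak j$ is killed by the maximal ideal, and take an $A$-point of $\mathcal R$. It lifts to $\Omega_+\times\Omega_-\times\widehat Q$. By Lemmas \ref{nonzero} and \ref{zero}, it also lifts to $\cF^\square_0$ over $\cS$ and to every other $\cF_\eta$. The differences of these lifts define a class in $\on{coker}\alpha\otimes\mathfrak j$. This class is functorial, does not depend on the choices, and vanishes exactly when the point lifts to $\mathcal R$.

By the standard bound on the number of relations in terms of an obstruction space \cite[Section 2.1]{Se}, $\mathcal R$ is a quotient of a power series ring over $\cS$ in $\dim\ker\alpha$ variables by at most $\dim\on{coker}\alpha$ equations. The two lemmas and \eqref{total} give
\[
\dim\cS+\dim\ker\alpha-\dim\on{coker}\alpha\ \geq\ 1+\dim Q\ \geq\ \dim\mathcal R.
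\]
Since $\cS$ is Cohen--Macaulay, the equations form a regular sequence, and $\mathcal R$ is Cohen--Macaulay of dimension $1+\dim Q$. So $\widehat\cF$ is Cohen--Macaulay of dimension one. It is finite over $\C[[h]]$, so $h$ is not a zero divisor in it.

Thus $\cF$ is a free $\C[w]$-module of finite rank. By Lemma \ref{large}, it surjects onto $\cB_{[w]}$, and its rank is $\dim\cB_n\leq\on{rank}\cB_{[w]}$ for large $n$. Hence $\cF\cong\cB_{[w]}$, and (1) follows.

To prove (2), let $b\in\cB_{[w]}$ be equal to $hf$ with $f\in\cE$. The element $f$ satisfies a monic equation over $\C[w]$, of some degree $N$. Multiplying it by $h^N$ gives $b^N\in h\cB_{[w]}$. \qed

\section{Specialization of the rank}\label{s6}
\subsection{}
We recall the cell modules of $\Br$ from \cite{CDDM}. They are labelled by bipartitions $\nu=(\lambda,\mu)$ with $r-|\lambda|=s-|\mu|=d(\nu)\geq0$. The module $C_\nu$ is free over $\C[w]$. It is a sum of copies of the tensor product of the Specht modules of shapes $\lambda$ and $\mu$, one for each matching $M$ of size $d(\nu)$ between $\{1,\dots,r\}$ and $\{r+1,\dots,r+s\}$. In real orthonormal bases of the Specht modules, the cell form has a real symmetric Gram matrix
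\[
S_\nu=w^{d(\nu)}\cdot1+\text{lower powers of }w,
\]
which commutes with $S_r\times S_s$. We use the following facts.
\begin{enumerate}
\item[(C1)] The algebra $\Br$ acts faithfully on $\bigoplus_\nu C_\nu$. An element that kills all $C_{\nu'}$ with $d(\nu')<d(\nu)$ is a combination of diagrams with at least $d(\nu)$ arcs. It therefore acts on $C_\nu$ as $\sigma S_\nu$ with $\sigma\in\End_{\C[w]}C_\nu$. This follows from the cellular structure and $\det S_{\nu'}\neq0$, and also holds over $\C[[w-t]]$.
\item[(C2)] At $w=t$, the nonzero quotients $C_\nu/\ker S_\nu$ are the simple modules, and the cell modules have no repeated composition factors; see \cite[Theorem 4.10]{CD} and \cite[Theorem 1.1]{BS}. The algebra is semisimple exactly when all $S_\nu$ are invertible, which holds for $t\notin\Z$.
\item[(C3)] At a large integer $w=n$, $C_\nu$ is the multiplicity space of the $\gl_n$-module labelled by $\nu$.
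\end{enumerate}

Let $\zeta^0=(\zeta^0_1,\dots,\zeta^0_{r+s})$ list each $z_a$ exactly $|\kappa^{(a)}|$ times, starting with $a\in I_1$. Let $Z_\nu$ act on the summand of $C_\nu$ labelled by $M$ as the scalar $\prod_{(i,j)\in M}(\zeta^0_j-\zeta^0_i)^{-1}$. It commutes with $\eps$. Our condition on the points is
\begin{equation}\label{general}
\on{rank}(S_\nu Z_\nu S_\nu)=\on{rank}S_\nu\quad\text{on }\eps C_\nu/(w-t),\quad\text{for all }\nu.
\end{equation}
This condition is Zariski open, and it is automatic unless $t$ is one of the finitely many roots of the polynomials $\det S_\nu$. If the points are real and $z_a<z_b$ for all $a\in I_1$, $b\in I_2$, then $Z_\nu$ is positive definite, so the condition holds for every $t$. Thus it suffices to prove that \eqref{general} implies $\ker\phi_t=J_t$.

\subsection{}
We identify $\cF$ with $\cB_{[w]}$ and assume that $p\geq r$, $q\geq s$. Let $\Delta_\lambda\in\cB_{[w]}$ be the determinant of the Taylor coefficients of the basis of $U_+$ at $\xi=0$ in the degrees $\lambda_i+p-i$. Write the monic polynomial part of $\Wr U_+$ as $\sum_j(-1)^j\delta_j\xi^{r-j}$.

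\begin{lem}\label{exponents}
On $\eps C_\nu$, the roots of the indicial polynomial of $L$ at $0$ are
\[
\lambda_i+p-i\quad(1\leq i\leq p),\qquad p-1-w+j-\mu_j\quad(1\leq j\leq q).
\]
Moreover, on $\eps C_\nu$ we have $\Delta_{\lambda'}=0$ unless $\lambda'\supset\lambda$, $\delta_j=0$ for $j>d(\nu)$, and $\delta_{d(\nu)}$ is a nonzero scalar multiple of $\Delta_\lambda$.
\end{lem}
\begin{proof}
It suffices to consider large integers $w=n$. Let $\gamma_i$ be the coefficient of $u^{k-i}$ in $c_i$. The indicial polynomial is $\sum_i\gamma_i\theta^{\underline{k-i}}$. The leading coefficient of $T_+DT_-u^\alpha$ is $\alpha^{\underline{n-k}}\sum_i\gamma_i(\alpha-n+k)^{\underline{k-i}}$. Comparing this with Theorem \ref{finite}(2) gives the roots. Only the first $p$ roots are nonnegative, so $U_+$ has a basis $\xi^{\lambda_i+p-i}(1+O(\xi))$. The other statements follow, with a scalar independent of $n$.
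\end{proof}

\subsection{}
The Calogero--Moser space $\cC_n$ consists of the conjugacy classes of tuples $(X,Y,\mathbf v,\mathbf v^*)$ of two $n\times n$ matrices, a column and a row, with $[Y,X]+1=\mathbf v\mathbf v^*$. We use the following facts from \cite{W}; see also \cite[Section 2]{FG} and \cite[Section 5]{MTV3}.

The variety $\cC_n$ is affine, smooth and irreducible of dimension $2n$, and the functions $\mathbf v^*X^iY^j\mathbf v$ generate its coordinate ring. On a dense open set, $X=\on{diag}(\zeta_i)$, $Y_{ij}=(\zeta_j-\zeta_i)^{-1}$ for $i\neq j$, and the entries $y_i=Y_{ii}$ are free. If the spectrum of $Y$ is split into two disjoint parts, taking diagonal blocks gives a local isomorphism $\cC_n\to\cC_{n_1}\times\cC_{n_2}$. The reduced locus where $Y$ is nilpotent is a disjoint union of affine spaces of dimension $n$.

For $c=(X,Y)\in\cC_n$, put $K_c=1-\mathbf v^*(u-X)^{-1}(\partial-Y)^{-1}\mathbf v$. Say that an operator $\Psi$ has \emph{momentum $y$ at $\zeta$} if $(\partial-y+x^{-1})\Psi$ is regular at $\zeta$, where $x=u-\zeta$. Since $\partial-y+x^{-1}=x^{-1}(\partial-y)x$, this is the condition of type $(1)$ with $f_1=\xi-y$. Direct calculation gives three properties.
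\begin{itemize}
\item If $\Psi_1,\Psi_2$ have the same momentum and invertible leading coefficients at $\zeta$, then $\Psi_1^{-1}\Psi_2$ is regular at $\zeta$.
\item If $\Psi$ has momentum $y$ at $\zeta\neq0$, then $u^w\Psi$ has momentum $y+w/\zeta$.
\item On the open set above, $K_c$ has momentum $y_i$ at $\zeta_i$. This is the $i$-th row of the equation $(\xi-Y)\varphi=\mathbf v$ for $\varphi=(\xi-Y)^{-1}\mathbf v$.
\end{itemize}
Let $c^\times$ be the diagonal block of $c$ corresponding to the nonzero eigenvalues of $Y$.

\begin{lem}\label{blocks}
Let $w\in\C$, $c_+\in\cC_r$, $c_-\in\cC_s$, and suppose that $K_{c_+}\partial^wK_{c_-}^{-1}$ is regular singular at infinity. If $c_+^\times=(X,Y)$, then $c_-^\times=(X+wY^{-1},Y)$.
\end{lem}
\begin{proof}
The anti-automorphism exchanging $u$ and $\partial$ sends $K_{(X,Y)}$ to $\tilde K_{(X,Y)}=K_{(Y^T,X^T)}$. By assumption, the coefficients of $u^{-w}\tilde K_{c_-}^{-1}u^w\tilde K_{c_+}$ are polynomials in $u^{-1}$. So this operator is regular on $\C^\times$.

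Put $c'=(X+wY^{-1},Y)$. The operator $\tilde K_{c'}^{-1}u^w\tilde K_{c_+}$ is regular on $\C^\times$. To see this, approximate $c_+$ by points whose second matrix has simple spectrum, and take the blocks corresponding to the eigenvalues outside a small disc around $0$. The three properties above give regularity outside the disc, and it persists in the limit by the maximum principle. In the same way, $\tilde K_{c_-^\times}^{-1}\tilde K_{c_-}$ is regular on $\C^\times$.

Hence $\tilde K_{c_-^\times}^{-1}\tilde K_{c'}$ is regular on $\C^\times$. It is also regular at $0$ and tends to $1$ at infinity, so it equals $1$. Since $K_c$ determines $c$, we get $c_-^\times=c'$.
\end{proof}

Let $\mathbf D$ be the pseudo-differential operator of the Gaudin model on $V^{\otimes r}\otimes V^{*\otimes s}$ with variable points $\zeta_1,\dots,\zeta_{r+s}$. Its coefficients are polynomials in the $(u-\zeta_i)^{-1}$ over $\Br$. At $\zeta=\zeta^0$, the operator $\eps\mathbf D$ is the operator $D$ for $\bar V$. The quadratic Hamiltonians are $H_i=\sum_{j\neq i}\tau_{ij}/(\zeta_i-\zeta_j)$. Here $\tau_{ij}$ is the transposition if $i,j$ are on the same side of the wall, and minus the contraction otherwise.

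\begin{lem}\label{factor}
If the $\zeta_i$ are distinct, then $\mathbf D=K_{c_+}\partial^wK_{c_-}^{-1}$, where $c_+$ has coordinates $(\zeta_i,H_i)_{i\leq r}$ and $c_-$ has coordinates $(\zeta_j,-H_j)_{j>r}$.
\end{lem}
\begin{proof}
By Lemma \ref{large}, $\mathbf D$ has a momentum at $\zeta_i$, $i\leq r$, and $\mathbf D^*$ has one at $\zeta_j$, $j>r$. The identity $(\partial+y+x^{-1})(\partial+y-x^{-1})=(\partial+y)^2$ shows that $\mathbf D^{-1}$ then has a momentum at $\zeta_j$ as well.

The momentum of a monic operator is the residue of $b_1^2/2-b_2$. For $\mathbf D$ this residue is $H_i$, and it changes sign under inversion. So $K_{c_+}^{-1}\mathbf DK_{c_-}$ is regular everywhere. Its lower coefficients vanish at infinity, so it equals $\partial^w$.
\end{proof}

\begin{prop}\label{cyclic}
Let $d=d(\nu)$, and let $z_1,\dots,z_m$ be any distinct points.
\begin{enumerate}
\item The element $\delta_d$ acts on $\eps C_\nu$ as $Z_\nu S_\nu$.
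\item For every $t$, the localization of $\eps C_\nu/(w-t)$ at $\delta_d$ is a cyclic $\cB_{[w]}$-module.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cO$ be the ring of germs of holomorphic functions of $(w,\zeta)$ at $(t,\zeta^0)$. The group $\Gamma$ acts diagonally on $\cM=C_\nu\otimes_{\C[w]}\cO$. Let $\mathbf B$ be the $\cO^\Gamma$-algebra of operators on $\cM$ generated by the coefficients of the expansion of $\mathbf D$ at infinity.

Consider factorizations $\mathbf D=K_+\partial^wK_-^{-1}$, where $K_\pm-1$ have negative order and vanish at infinity, $K_+$ has poles only at the $\zeta_i$ with $i\leq r$, and $K_-$ only at the other points. There is exactly one, and it is found recursively by partial fractions. The two groups of points stay apart near $\zeta^0$, so the coefficients of $K_\pm$ lie in $\mathbf B$ and generate it. By Lemma \ref{factor}, the analytic spectrum of $\mathbf B$ is thus a finite union of germs of subspaces of $\C\times\cC_r\times\cC_s$.

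In the notation of Proposition \ref{dual}, $T_+K_+$ is obtained from $L_+$ by exchanging the variable and the derivative, by uniqueness of the factorization. Compare the coefficients of $u^{-1}$ in the two formulas for $K_+$, using $\mathbf v^*(\xi-Y)^{-1}\mathbf v=\on{tr}(\xi-Y)^{-1}$. We get $\delta_j=\on{tr}\bigwedge^jY_+$, where $c_+=(X_+,Y_+)$.

(1) Let the $\zeta_i$ be distinct. For $i\leq r$, the operator $H_i$ on $C_\nu$ has degree at most one in $w$. Its coefficient of $w$ acts on the summand labelled by $M$ as $(\zeta_j-\zeta_i)^{-1}$ if $(i,j)\in M$, and as zero if $i$ is unmatched. So $\delta_d=w^dZ_\nu+\text{lower powers}$, with $\zeta$ in place of $\zeta^0$. By Lemma \ref{exponents} and (C1), $\delta_d=\sigma S_\nu$ with $\sigma$ polynomial in $w$. Comparing degrees gives $\sigma=Z_\nu$. Now let $\zeta\to\zeta^0$.

(2) By Theorem \ref{finite}(3), $\mathbf B$ has simple spectrum for generic $(w,\zeta)$. So $\mathbf B$ is reduced of pure dimension $r+s+1$, and $\cM^\Gamma$ has generic rank one over it. This module is Cohen--Macaulay, being free over $\cO^\Gamma$.

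By Lemma \ref{exponents}, $\delta_j=0$ in $\mathbf B$ for $j>d$. So where $\delta_d\neq0$, the block $c_+^\times$ has size $d$. By Lemma \ref{blocks}, the spectrum of $\mathbf B$ there lies in the manifold parametrized by $w$, $c_+^\times$ and the two nilpotent blocks. This manifold has dimension $1+2d+(r-d)+(s-d)=r+s+1$. Hence the spectrum is smooth at these points, and $\cM^\Gamma$ is free of rank one at each of them.

It remains to show that $\eps C_\nu/(w-t)$ is a quotient of the $\mathbf B$-module $\cM^\Gamma$. Let $s_{ij}\in\Gamma$ be the transpositions, acting diagonally. The classical Dunkl operators
\[
H_i-\sum_{j\neq i,\ \zeta_j^0=\zeta_i^0}(\zeta_i-\zeta_j)^{-1}s_{ij}
\]
preserve $\cM$, because the image of $\tau_{ij}-s_{ij}$ is divisible by $\zeta_i-\zeta_j$. Together with the $\zeta_i$ and $\Gamma$, they define an action of the rational Cherednik algebra $\mathsf H$ of $\Gamma$ with zero Planck constant. This action commutes with $\mathbf B$. Every simple $\mathsf H$-module is the regular representation of $\Gamma$ \cite[Theorem 1.24]{EG}. So $\mathsf He\mathsf H=\mathsf H$, where $e$ is the symmetrizer.

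Let $\mathfrak n$ be the ideal of $\zeta^0$ in $\C[\zeta]$, and put $N=\eps\mathsf H/\eps\mathfrak n\mathsf H$. This is a graded right module, generated by its lowest component, which is an irreducible $\Gamma$-module. So it has a unique maximal graded submodule. As $N=Ne\mathsf H$, some homogeneous vector in $Ne$ lies outside this submodule and hence generates $N$. We obtain a surjection $e\mathsf H\to N$. Tensoring it with $\cM$ gives a surjection $\cM^\Gamma\to\eps\cM/\eps\mathfrak n\cM$, whose target reduces modulo $w-t$ to $\eps C_\nu/(w-t)$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Assume \eqref{general}, and put $h=w-t$. Let $\bar C_\nu$ be the quotient of $\eps C_\nu/h$ by $\ker S_\nu$. By Proposition \ref{cyclic}(1), condition \eqref{general} says that $\delta_{d(\nu)}$ is invertible on $\bar C_\nu$. So $\bar C_\nu$ is a cyclic $\cB_{[w]}$-module by Proposition \ref{cyclic}(2).

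The modules $\bar C_\nu$ have disjoint supports. Indeed, by Lemma \ref{exponents}, at a point of the support $\lambda$ is the smallest partition with $\Delta_\lambda\neq0$, and the indicial polynomial then determines $\mu$. By (C2), the $\cB_{[w]}$-module $\eps C_\nu/h$ is therefore a direct sum of distinct modules $\bar C_{\nu'}$, so it is cyclic.

Extend scalars to $\C[[h]]$, and denote this by a hat. By Nakayama's lemma, each $\eps\widehat C_\nu$ is a cyclic $\widehat\cB$-module. So every endomorphism of it that commutes with $\widehat\cB$ is given by an element of $\widehat\cB$.

We claim that $\widehat\cB$ is its own centralizer in $\widehat\cE$. Let $f\in\widehat\cE$ commute with $\widehat\cB$ and kill all $\eps\widehat C_{\nu'}$ with $d(\nu')<d$. Take $\nu=(\lambda,\mu)$ with $d(\nu)=d$. By (C1) and Proposition \ref{cyclic}(1), $f$ acts on $\eps\widehat C_\nu$ as
\[
\sigma S_\nu=(\sigma Z_\nu^{-1})\,\delta_d.
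\]
Since $\delta_d$ is invertible over $\C((h))$, the operator $\sigma Z_\nu^{-1}$ commutes with $\widehat\cB$. So $f$ acts on $\eps\widehat C_\nu$ as $g_\nu\Delta_\lambda$ for some $g_\nu\in\widehat\cB$.

Let $1_\nu\in\widehat\cB$ be the idempotent of the set of closed points at which $L$ has the indicial polynomial attached to $\nu$. By Lemma \ref{exponents}, $1_\nu g_\nu\Delta_\lambda$ kills every $\eps\widehat C_{\nu'}$ with $\nu'\neq\nu$ and $d(\nu')\leq d$. Indeed, if $\lambda'\neq\lambda$ then $\Delta_\lambda$ acts as zero, and if $\lambda'=\lambda$ then $1_\nu$ does. Therefore
\[
f-\sum_{d(\nu)=d}1_\nu g_\nu\Delta_\lambda
\]
kills all cell modules with $d(\nu')\leq d$. Induction on $d$, starting from $d=0$, and faithfulness in (C1) give $f\in\widehat\cB$.

If $hf\in\widehat\cB$ with $f\in\widehat\cE$, then $f$ commutes with $\widehat\cB$, so $f\in\widehat\cB$. Hence $\cB_{[w]}/(w-t)\to\cE/(w-t)$ is injective. By Theorem \ref{A}, this means that $\ker\phi_t=J_t$. \qed

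\end{document}
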